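# Computing the $p$-radius in polynomial time, with and without domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris showed that the $p$-radius of a dominated tuple of $d\times d$ matrices can be approximated to $b$ bits using $\exp(O(b^{1-1/d}))$ matrix products, with unspecified constants in the error. Under the same hypotheses we reduce the cost to $b^{O(d)}$ bit operations, with an explicit error bound. For $p>0$ we then remove domination in two ways. For all nonnegative rational tuples of bit length $L$, we compute $b$ bits in time $(L+b)^{O(d)}$. For arbitrary rational tuples, we give a randomised approximation scheme that is polynomial in the dimension, the input length and $1/\varepsilon$. Two hardness results show that nonnegativity and the exponent $O(d)$ are necessary in the high-precision result, under standard complexity assumptions.

## 1. Introduction

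Let $\mathsf A=(A_1,\dots,A_N)$ be real $d\times d$ matrices. For a word $I=(i_1,\dots,i_n)$ put $|I|=n$ and $A_I=A_{i_n}\cdots A_{i_1}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for its operator norm. The *$p$-radius*, or matrix pressure, is
$$\varrho_p(\mathsf A)=\lim_{n\to\infty}Z_n^{1/n},\qquad Z_n=\sum_{|I|=n}\|A_I\|^p .$$

As in [1], $\mathsf A$ is *multipositive* if there are closed convex cones $\mathcal K_1,\dots,\mathcal K_m$ with nonempty interiors, meeting pairwise only at $0$, and a unit vector $w$, such that:

- $\langle x,w\rangle>0$ for all nonzero $x\in\bigcup_j\mathcal K_j$;
- each $A_i$ maps each $\mathcal K_j\setminus\{0\}$ into $\operatorname{Int}\mathcal K_l\cup-\operatorname{Int}\mathcal K_l$ for some $l$.

For invertible matrices this is equivalent to domination.

### 1.1 Previous results

**Dominated tuples.** For multipositive $\mathsf A$ and $p\in\mathbb R$, Morris [1] uses all products of length at most $n$ to approximate $\varrho_p$ within $K\exp(-\gamma n^{d/(d-1)})$. The constants $K,\gamma$ are not estimated. This gives $b$ bits from $\exp(O(b^{1-1/d}))$ products.

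Faster methods are known for related problems. Polynomial collocation converges exponentially in the degree for transfer operators of strict holomorphic contractions [2, 3]. Alibabaei [4] computes $b$ bits of the Lyapunov exponent of a dominated $2\times2$ system in $O(b^3)$ arithmetic operations. These methods rely on strict contraction, and their rates deteriorate as the contraction weakens.

**Other tuples.** If $p$ is a positive even integer, or if $p$ is a positive integer and $\mathsf A$ is nonnegative, then $\varrho_p$ is the spectral radius of $\sum_iA_i^{\otimes p}$ [5, 6]. Outside these cases the main results are the following.

- For nonnegative tuples and $p\ge1$, Jungers and Protasov [7] guarantee relative error $O(1/n)$ using $N^n$ products. They also show that approximation is NP-hard when $p$ is part of the input.
- For arbitrary tuples and $p>0$, Morris [8] gives convergent two-sided bounds, again by enumerating all products.
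- Protasov's geometric algorithm [5] has cost exponential in $d$.
- Vanneste's resampled Monte Carlo method [9] scales well but has no worst-case guarantee.

### 1.2 New results

To *compute $\varrho_p$ to $b$ bits* means to output a rational number within $2^{-b}\varrho_p$ of $\varrho_p$. Time is counted in bit operations. Irrational data are read through their binary approximations. The constant $c$ is absolute, while $C_p$ and the constants in $O_p(\cdot)$ depend only on $p$.

**Theorem 1.** *Let $\mathsf A$ be multipositive and $p\in\mathbb R$. Let $\tau>0$ be the constant read off from the multicone in Lemma 4.1, and suppose $2^{-L}\le\|A_i\|\le2^L$ for all $i$. Given $\tau$ and $L$, a deterministic algorithm computes $\varrho_p(\mathsf A)$ to $b$ bits in time*
$$C_p\,(N+d+L+\tau^{-1}+b)^{cd}.$$

This is the direct improvement of [1]. For $N\ge2$, the budget $N^n$ spent on Morris's $n$th approximation now gives a certified error $O(\exp(-\gamma' N^{n/(cd)}))$. This is doubly exponentially small in $n$.

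In the next three theorems the matrices are rational and $L$ is their total bit length, so that $d,N\le L$.

**Theorem 2.** *Let $p>0$. A deterministic algorithm computes the $p$-radius of every nonnegative tuple to $b$ bits in time $C_p(L+b)^{cd}$. For positive tuples the same holds for every $p\in\mathbb R$.*

No contraction rate enters this bound. Reducible, singular and parabolic tuples are all included.

**Theorem 3.** *Let $p>0$. Given any tuple and any $\varepsilon\in(0,1)$, a randomised algorithm outputs, with probability at least $3/4$, a number within $\varepsilon\varrho_p$ of $\varrho_p$. It runs in time $C_p(L/\varepsilon)^{c(1+p)}$.*

Thus, for each fixed $p>0$, the $p$-radius has a fully polynomial randomised approximation scheme, with no hypothesis on the matrices and with $d$ part of the input. The condition $p>0$ is needed. For $p<0$, an integer tuple has infinite $p$-radius exactly when some product vanishes, and this is undecidable [10].

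**Theorem 4.** *Fix a rational $p>0$.*

*(a) If $p$ is not an even integer, then computing $\varrho_p$ to $b$ bits, with $b$ in unary, is #P-hard under Turing reductions. This holds even for tuples of $2\times2$ matrices with only one negative entry in the whole tuple.*

*(b) If $p$ is not an integer, then no deterministic algorithm computes the $p$-radius of positive tuples to $b$ bits in time $f(d)(L+b)^{o(d)}$, for any function $f$, unless the counting exponential time hypothesis #ETH fails.*

The values of $p$ excluded in Theorem 4 are exactly those covered by the Kronecker formula. To my knowledge Theorems 1–4 are new. They are worst-case complexity results: I have not optimised $c$, and I make no claim about practical speed.

### 1.3 Method and credit

We repeatedly square the distribution of matrix products. After each squaring we replace the result by a small reweighted subset. After $T$ rounds we have a substitute for all products of length $2^T$, so no spectral gap is needed.

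Several ingredients come from elsewhere.

- Deterministic compression combines Carathéodory recombination, as in [11], with norming grids obtained from Markov's inequality, as in [12].
- Random compression is an $\ell_p$ subspace embedding [13, 14]. We prove the version we need using barycentric spanners [15] and the peeling argument of [16].
- Repeated compression of finite sums was recently used, with $p=1$, to approximate total variation distances [17, 18].
- Section 3 adapts to the $p$-radius an argument of Colbrook and Stepaniants [19, §2] for the joint spectral radius.
- Lemma 6.1 uses the classical renewal structure created by a rank-one matrix; see [20].

## 2. Squaring and compressing

Let $\mathcal S$ be the set of nonempty products $A_I$. A *weighted family* is a finite formal sum $\mu=\sum_jw_j\delta_{B_j}$ with $w_j>0$ and $B_j\in\mathcal S$. Its terms are called *atoms*. Put
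$$F_\mu(x,y)=\sum_jw_j|\langle B_jx,y\rangle|^p .$$
If $\nu=\sum_lw'_l\delta_{B'_l}$, put $\mu*\nu=\sum_{j,l}w_jw'_l\delta_{B_jB'_l}$. Let $\mu_0=\sum_i\delta_{A_i}$, so that $\mu_0^{*n}=\sum_{|I|=n}\delta_{A_I}$.

Call a pair of nonempty sets $U,V\subset\mathbb R^d$ *invariant* if $A_iU\subset U$ and $A_i^{\mathsf T}V\subset V$ for all $i$. When $p\le0$ we only use pairs on which $\langle Bx,y\rangle$ never vanishes. Given an invariant pair, write $\mu\approx_\delta\nu$ if
$$e^{-\delta}F_\mu\le F_\nu\le e^{\delta}F_\mu\quad\text{on }U\times V .$$

**Lemma 2.1.** *Suppose $\mu_{t+1}\approx_\delta\mu_t*\mu_t$ for $0\le t<T$, and let $n=2^T$. Then $\mu_T\approx_{n\delta}\mu_0^{*n}$.*

*Proof.* We have
$$F_{\mu*\nu}(x,y)=\sum_lw'_lF_\mu(B'_lx,y)=\sum_jw_jF_\nu(x,B_j^{\mathsf T}y).$$
Hence $\mu\approx_\delta\mu'$ and $\nu\approx_{\delta'}\nu'$ imply $\mu*\nu\approx_\delta\mu'*\nu\approx_{\delta'}\mu'*\nu'$. By induction, $\mu_t\approx_{(2^t-1)\delta}\mu_0^{*2^t}$. ∎

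After taking $n$th roots the accumulated error is only $\delta$, however large $n$ is.

## 3. A convergence rate and Hölder continuity

In this section $p>0$ and $q=\min(1,p)$. For a finite family $\mathsf B=(B_j)$ put
$$[\mathsf B]=\Big(\sum_j\|B_j\|^p\Big)^{q/p}.$$
Sums of families are taken termwise. The product $\mathsf B\mathsf C$ is the family of all $B_jC_l$, and $\mathsf B^0$ consists of the identity. Then
$$[\mathsf B+\mathsf C]\le[\mathsf B]+[\mathsf C],\qquad[\mathsf B\mathsf C]\le[\mathsf B][\mathsf C].$$
Put $r(\mathsf A)=\inf_n[\mathsf A^n]^{1/n}=\varrho_p(\mathsf A)^{q/p}$.

Expanding a product according to the positions of the factors $\mathsf E$ gives
$$[\mathsf B^n]\le\kappa s^n\ \text{ for all }n\ge0\quad\Longrightarrow\quad[(\mathsf B+\mathsf E)^n]\le\kappa\,(s+\kappa[\mathsf E])^n. \tag{3.1}$$
Indeed, each of the $\binom nj$ terms with $j$ factors $\mathsf E$ contributes at most $\kappa^{j+1}s^{n-j}[\mathsf E]^j$.

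**Proposition 3.1.** *For every tuple $\mathsf A$, every $g\ge1$ and every $n\ge0$,*
$$[\mathsf A^n]\le d^3g^{d-1}\big(r(\mathsf A)+2d^4[\mathsf A]/g\big)^n .$$

*Proof.* Fix $s>r(\mathsf A)$ and define
$$\psi(x)=\Big(\sum_{n\ge0}s^{-np/q}\sum_{|I|=n}|A_Ix|^p\Big)^{q/p}.$$
This function is subadditive, is comparable to $|x|^q$, and satisfies $\psi(\lambda x)=|\lambda|^q\psi(x)$. Shifting the outer sum gives
$$\Big(\sum_{|I|=n}\psi(A_Ix)^{p/q}\Big)^{q/p}\le s^n\psi(x).$$

Choose a matrix $P$ with columns in the compact set $\{\psi\le1\}$ and with $|\det P|$ maximal. Replacing the $j$th column by $Pz$ multiplies the determinant by $z_j$. Therefore $\max_j|z_j|^q\le\psi(Pz)\le\sum_j|z_j|^q$, and so
$$d^{-q/2}|z|^q\le\psi(Pz)\le d^{1-q/2}|z|^q .$$
It follows that $(\sum_{|I|=n}|P^{-1}A_IPz|^p)^{q/p}\le ds^n$ for unit vectors $z$. Summing over the $d$ columns gives $[P^{-1}\mathsf A^nP]\le d^2s^n$.

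Take a singular value decomposition of $P$ and conjugate $\mathsf A$ by an orthogonal matrix. We may then assume that
$$[D^{-1}\mathsf A^nD]\le d^2s^n\quad(n\ge0),\qquad D=\operatorname{diag}(\sigma_1,\dots,\sigma_d),\quad\sigma_1\ge\dots\ge\sigma_d>0.$$

Let $h=g^{1/q}$. Split the indices into blocks by cutting between $j$ and $j+1$ whenever $\sigma_j/\sigma_{j+1}>h$. Write $\mathsf A=\mathsf A_-+\mathsf A_+$, where $\mathsf A_-$ is block lower triangular and $\mathsf A_+$ is strictly block upper triangular. Let $D'=\operatorname{diag}(\sigma'_j)$ be positive, with $\sigma'_j/\sigma'_{j+1}=\min(\sigma_j/\sigma_{j+1},h)$.

We use the following fact: if $|X_{jk}|\le|Y_{jk}|$ for all $j,k$, then $\|X\|\le d\|Y\|$. Conjugation by $D$ or by $D'$ shrinks every entry of $\mathsf A_+$ by a factor of at least $h$. Thus
$$[D^{-1}\mathsf A_+D]\le d[\mathsf A]/g,\qquad[D'^{-1}\mathsf A_+D']\le d[\mathsf A]/g .$$
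By (3.1), $[D^{-1}\mathsf A_-^nD]\le d^2(s+d^3[\mathsf A]/g)^n$.

If $X$ is block lower triangular, each entry of $D'^{-1}XD'$ is at most the corresponding entry of $D^{-1}XD$ in modulus. Hence $[D'^{-1}\mathsf A_-^nD']\le d^3(s+d^3[\mathsf A]/g)^n$. A second use of (3.1) gives
$$[D'^{-1}\mathsf A^nD']\le d^3(s+2d^4[\mathsf A]/g)^n.$$
Undoing the conjugation costs a factor of at most $h^{q(d-1)}=g^{d-1}$. Finally let $s\downarrow r(\mathsf A)$. ∎

**Corollary 3.2.** *Write $r=r(\mathsf A)$.*

*(a) If $r=0$, all products of length $d$ vanish. If $r>0$, then for $n\ge1$,*
$$r^n\le[\mathsf A^n]\le e\,d^3\big(2d^4n[\mathsf A]/r\big)^{d-1}r^n .$$

*(b) If $[\mathsf A]$, $[\mathsf A']$ and $[\mathsf A-\mathsf A']$ are at most $S$, then*
$$|r(\mathsf A)-r(\mathsf A')|\le3d^4S^{1-1/d}[\mathsf A-\mathsf A']^{1/d}.$$

*Proof.* (a) If $r=0$, take $n=d$ and let $g\to\infty$. Otherwise take $g=2d^4n[\mathsf A]/r$.

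(b) Let $\mathsf E=\mathsf A'-\mathsf A\ne0$. Proposition 3.1 and (3.1) give
$$r(\mathsf A')\le r(\mathsf A)+2d^4S/g+d^3g^{d-1}[\mathsf E].$$
Take $g=(S/[\mathsf E])^{1/d}$, and then exchange the two tuples. ∎

Since $\varrho_p(\lambda\mathsf A)=|\lambda|^p\varrho_p(\mathsf A)$, we may clear denominators in Theorems 2 and 3. This increases $L$ only polynomially. A nonzero integer matrix has norm at least $1$, so for $p>0$,
$$\text{an integer tuple has }\varrho_p=0\text{ or }\varrho_p\ge1. \tag{3.2}$$

## 4. Deterministic compression: Theorems 1 and 2

Now let $p$ be any real number. We use an invariant pair $U,V$ and a constant $\tau\in(0,1]$ such that
$$|\langle Bx,y\rangle|\ge\tau\|B\||x||y|>0,\qquad\|BB'\|\ge\tau\|B\|\|B'\| \tag{4.1}$$
for all $B,B'\in\mathcal S$, $x\in U$ and $y\in V$. Decreasing $\tau$ by a factor of at most two, we may assume that $1/\tau$ is an integer.

### 4.1 Multipositive tuples satisfy (4.1)

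Given an invariant multicone, put $\mathcal K=\bigcup_j(\mathcal K_j\cup-\mathcal K_j)\setminus\{0\}$. By compactness there are $\alpha,\beta\in(0,1)$ with the following properties.

- $|\langle x,w\rangle|\ge\alpha|x|$ for all $x\in\mathcal K$.
- Every $A_i$ maps $\mathcal K$ into $U$, where $U$ is the set of $x\neq0$ such that the closed ball with centre $x$ and radius $\beta|x|$ lies in $\mathcal K$.

Put $V=\{w\}\cup\{B^{\mathsf T}w:B\in\mathcal S\}$.

**Lemma 4.1.** *The pair $U,V$ is invariant, and (4.1) holds with $\tau=\alpha^2\beta^2$.*

*Proof.* Invariance is clear, and no product vanishes. For $y\in V$ the functional $\langle\cdot,y\rangle$ has no zero on $\mathcal K$. So for $x\in U$ the hyperplane $y^\perp$ misses the ball about $x$, which gives $|\langle x,y\rangle|\ge\beta|x||y|$.

Let $x\in U$, $B\in\mathcal S$ and $|h|\le\beta|x|$. The two numbers $\langle B(x\pm h),w\rangle$ have the same sign, because $\langle B\,\cdot,w\rangle$ has no zero on that ball. Hence
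$$2\alpha|Bh|\le\alpha|B(x+h)|+\alpha|B(x-h)|\le2|\langle Bx,w\rangle|\le2|Bx| .$$
Thus $|Bx|\ge\alpha\beta\|B\||x|$. Applying this twice gives $\|BB'\|\ge\alpha^2\beta^2\|B\|\|B'\|$. Since $Bx\in U$, we also get $|\langle Bx,y\rangle|\ge\beta|Bx||y|\ge\alpha\beta^2\|B\||x||y|$. ∎

### 4.2 A grid of polynomial size gives exponential accuracy

A *box* is a product of $2d$ nondegenerate closed subintervals of $[-1,1]$ with rational endpoints. We write its points as $z=(x,y)$. A box $Q$ with centre $z_0=(x_0,y_0)$ is *good* if, for all $(x,y)\in Q$ and $B\in\mathcal S$,
$$|\langle Bx,y\rangle|\ge\frac\tau2\|B\|,\qquad\left|\frac{\langle Bx,y\rangle}{\langle Bx_0,y_0\rangle}-1\right|\le\frac12 .$$

A *cover* is a finite set $\mathcal Q$ of boxes with the following property. For every $(x,y)\in U\times V$ there are $\lambda,\lambda'>0$ such that $(\lambda x,\lambda'y)$ lies in a good box of $\mathcal Q$. The algorithm will not need to know which boxes are good.

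Let $G_k(Q)$ be the grid that divides each side of $Q$ into $4dk^2$ equal parts. It contains $z_0$. Put $K=2^{|p|}$.

**Lemma 4.2.** *Let $Q$ be good and $0\le\eta\le1$. If $|F_\nu-F_\mu|\le\eta F_\mu$ on $G_k(Q)$, then on all of $Q$,*
$$|F_\nu-F_\mu|\le9K^3\big(\eta+(2/3)^k\big)F_\mu .$$

*Proof.* Write $|\langle Bx,y\rangle|^p=|\langle Bx_0,y_0\rangle|^p(1+t_B(z))^p$. Here $|t_B|\le1/2$ on $Q$, and $t_B$ has degree at most one in each coordinate. With $f=F_\mu(z_0)$ we therefore have $f/K\le F_\mu\le Kf$ on $Q$. Also $F_\nu(z_0)\le2f$.

Comparison with the series of $(1-t)^{-|p|}$ gives $\sum_j|\binom pj|(3/4)^j\le K^2$. So on $|t|\le1/2$, the degree $k$ Taylor polynomial of $(1+t)^p$ has error at most $\omega=K^2(2/3)^k$. Consequently there is a polynomial $P$, of degree at most $k$ in each coordinate, with
$$|F_\nu-F_\mu-P|\le3\omega f\quad\text{on }Q.$$
On the grid, $|P|\le(K\eta+3\omega)f$.

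Let $h_i$ be the length of the $i$th side of $Q$. Markov's polynomial inequality gives $|\partial_iP|\le2k^2h_i^{-1}\sup_Q|P|$. Every point of $Q$ is within $h_i/(8dk^2)$ of some grid point in each coordinate $i$. Moving to that grid point changes $P$ by at most $\frac12\sup_Q|P|$. Hence $\sup_Q|P|\le2(K\eta+3\omega)f$, and
$$|F_\nu-F_\mu|\le(2K\eta+9\omega)f\le(2K^2\eta+9K\omega)F_\mu .\qquad∎$$

### 4.3 The algorithm

**Proposition 4.3.** *Assume (4.1) and $2^{-L}\le\|A_i\|\le2^L$. Let $\mathcal Q$ be a cover whose endpoints have at most $L$ bits. Given $\tau$, $L$ and $\mathcal Q$, one can compute $\varrho_p$ to $b$ bits in time $C_p$ times a fixed polynomial in $N$, $L$, $\log(1/\tau)$ and*
$$m=|\mathcal Q|\,(4dk^2+1)^{2d},\qquad\text{where }b\le k=O(b+|p|).$$

*Proof.* Put $\delta=2^{-b-3}$ and $\kappa=|p|\log(1/\tau)$. Let $n=2^T$ be the least power of two with $n\ge(3\kappa+1)/\delta$. Choose $k\ge b$ and $\eta>0$, with $k$ and $\log(1/\eta)$ both $O(b+|p|)$, such that
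$$9K^3\big(5\eta+(2/3)^k\big)\le\delta/2.$$
Let $G$ be the union of the grids $G_k(Q)$ for $Q\in\mathcal Q$. Then $|G|\le m$.

Let $\|B\|_{\max}$ be the largest modulus of an entry of $B$. For $z=(x,y)\in G$ put
$$\phi_z(B)=\max\big\{|\langle Bx,y\rangle|,\ \tfrac\tau2\|B\|_{\max}\big\}^p .$$
If $z$ lies in a good box, then $\phi_z(B)=|\langle Bx,y\rangle|^p$. For all $z,z'\in G$ we have $\phi_z(B)\le H\phi_{z'}(B)$, where $H=(2d^2/\tau)^{|p|}$.

We store numbers in floating-point form $2^ea$, with the integers $e$ and $a$ written in binary.

**One compression.** Given $\mu=\sum_{j=1}^Mw_j\delta_{B_j}$, do the following.

1. For all $j$ and all $z\in G$, compute an approximation $a_{jz}$ to $w_j\phi_z(B_j)$ with relative error at most $\eta$.
2. Discard every $j$ such that $a_{jz}\le(\eta/M)\max_ia_{iz}$ for all $z$. This changes each sum $\sum_ja_{jz}$ by a relative amount of at most $\eta$.
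3. With $j$ ranging over the remaining indices, find a vertex of the polytope
$$\Big\{\theta\ge0:\ \sum_j\theta_ja_{jz}=\sum_ja_{jz}\ \text{ for all }z\in G\Big\}.$$
The polytope contains $(1,\dots,1)$, and a vertex has at most $m$ nonzero coordinates.
4. Let $\nu$ have weights $\theta_jw_j$, rounded with relative error at most $\eta$.

On the grid of each good box, these errors combine to give $|F_\nu-F_\mu|\le5\eta F_\mu$. By Lemma 4.2 and homogeneity, $\nu\approx_\delta\mu$.

**The output.** Let $\mu_{t+1}$ be the compression of $\mu_t*\mu_t$ for $0\le t<T$. Put $Z=\sum_jw_j\|B_j\|^p$, summed over the atoms of $\mu_T$. Lemma 2.1 and the first part of (4.1) give $|\log Z-\log Z_n|\le n\delta+2\kappa$.

By the second part of (4.1), both sequences $j\mapsto\kappa\pm\log Z_j$ are subadditive. Fekete's lemma then gives $|\log Z_n-n\log\varrho_p|\le\kappa$. Therefore
$$\Big|\frac1n\log Z-\log\varrho_p\Big|\le\delta+\frac{3|p|\log(1/\tau)}{n}. \tag{4.2}$$
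Evaluating $Z$ within a factor of two determines $\log\varrho_p$ within $2\delta$. Exponentiating gives $\varrho_p$ to $b$ bits.

**Bit cost.** There are $T=O(b+\log(2+\kappa))$ rounds, and in each of them $M\le\max(N,m)^2$.

The atoms are exact elements of $\mathcal S$, but we store only approximations. In round $t$ these satisfy $\|\tilde B-B\|\le\epsilon_t\|B\|$, with $\epsilon_t\le1$. By (4.1),
$$\|\tilde B\tilde B'-BB'\|\le3\epsilon_t\tau^{-1}\|BB'\| .$$
So with mantissas of $O(\log(d/\epsilon_0))$ bits we can maintain $\epsilon_t=(4/\tau)^t\epsilon_0$.

Using $\tilde B$ in place of $B$ changes the maximum in the definition of $\phi_z$ by a relative amount of at most $2d^2\epsilon_t/\tau$. Hence step 1 can be carried out with
$$\log(1/\epsilon_0)=O_p\big(T\log(4/\tau)+\log(d/\eta)\big).$$

After step 2, all the remaining $a_{jz}$ lie within a factor $4H^2M/\eta$ of one another. After a common scaling they are integers of polynomial length. Step 3 therefore takes polynomial time by linear programming [21], and the $\theta_j$ have polynomial length.

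Finally, the largest values of $|\log\|B_j\||$ and $|\log w_j|$ at most double in each round, up to a polynomially bounded additive term. So all floating-point exponents have polynomially many bits. ∎

### 4.4 Proof of Theorem 1

Let $\mathcal Q$ be the subdivision of $[-1,1]^{2d}$ into cubes of side $\tau/(16d)$. Take $(x,y)\in U\times V$ and rescale so that $|x|=|y|=1$. On a cube of $\mathcal Q$ containing $(x,y)$,
$$|\langle Bx',y'\rangle-\langle Bx,y\rangle|\le\Big(\frac{2\tau}{16}+\frac{\tau^2}{256}\Big)\|B\|\le\frac\tau6\|B\| .$$
By Lemma 4.1, the values $\langle Bx',y'\rangle$ on this cube have modulus at least $\frac56\tau\|B\|$. They differ from each other by at most $\frac13\tau\|B\|$. So the cube is good.

Thus $\mathcal Q$ is a cover with $(32d/\tau)^{2d}$ boxes. Apply Proposition 4.3, after increasing $L$ by $O(\log(d/\tau))$. ∎

### 4.5 Proof of Theorem 2

**Positive tuples.** We may assume that the entries are integers in $[1,R]$. Let $U=V$ be the set of positive vectors in which the ratio of any two coordinates is at most $R$. This pair is invariant.

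In any product $B$, the ratio of two entries in the same row or the same column is at most $R$. So every entry is at least $\|B\|/(dR^2)$. It follows that (4.1) holds with $\tau=1/(dR^4)$.

This $\tau$ can be exponentially small, so we use a different cover. Let $\mathcal Q$ consist of all products of the intervals
$$[(5/6)^{j+1},(5/6)^j],\qquad0\le j\le\log R/\log(6/5).$$
Rescale $x\in U$ and $y\in V$ so that each has largest coordinate $1$. Then $(x,y)$ lies in one of these boxes, and $|x|,|y|\ge1$. Since $B$ is positive, any two values of $\langle Bx',y'\rangle$ on this box differ by a factor of at most $36/25$. So the box is good.

The cover has $(O(1+\log R))^{2d}$ boxes. Proposition 4.3 depends on $\tau$ only through $\log(1/\tau)$, so it gives the claimed time for every $p\in\mathbb R$.

**Nonnegative tuples, $p>0$.** We may assume integer entries. Form $\mathsf A'$ by adding $2^{-h}$ to every entry. Then $[\mathsf A'-\mathsf A]\le Nd\,2^{-qh}$, and Corollary 3.2(b) applies with $S=2^{O(L)}$. Hence some integer $h=O_p(d(L+b))$ ensures
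$$|\varrho_p(\mathsf A')-\varrho_p(\mathsf A)|\le2^{-b-3}.$$
Compute the $p$-radius of the positive tuple $\mathsf A'$ to $b+O_p(L)$ bits. This gives $\varrho_p(\mathsf A)$ with additive error at most $2^{-b-2}$. If the result is below $1/2$, output $0$. Otherwise output the result. By (3.2), the output is correct to $b$ bits. ∎

## 5. Random compression: Theorem 3

Here $p>0$, $q=\min(1,p)$, $U=V=\mathbb R^d$ and $D=d^2$. The matrices have integer entries, and all weights belong to $\{1,2,4,\dots\}$.

**Lemma 5.1.** *Let $\delta,\zeta\in(0,1/2)$ and $\beta=q\delta/(6p)$. Let $\Lambda$ be an integer with*
$$\Lambda\ge3(8D)^p\beta^{-2}\big((D/q)\log(3/\beta)+\log(2/\zeta)\big).$$
*Given $\mu$ with $M\ge1$ atoms, a polynomial-time randomised algorithm selects a subfamily and multiplies each selected weight by a power of two in $[1,M]$. With probability at least $1-2\zeta$, the resulting family $\nu$ satisfies $\nu\approx_\delta\mu$ and has at most $2\Lambda D\zeta^{-1}(1+\log M)$ atoms.*

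*Proof.* Discard the zero matrices. If nothing remains, we are done. Otherwise let $E$ be the dual of the span of the $B_j$. For $f\in E$ put $\Phi_\mu(f)=\sum_jw_j|f(B_j)|^p$. It suffices to show that $e^{-\delta}\Phi_\mu\le\Phi_\nu\le e^\delta\Phi_\mu$ on $E$.

**Layers.** Any finite list of nonzero integer vectors contains a basis of its span in which every vector of the list has coefficients in $[-2,2]$. To find it, start with any basis from the list. Whenever some vector has a coefficient of modulus greater than $2$, swap it for the corresponding basis vector. Each swap at least doubles the volume spanned by the basis. That volume is at least $1$ and at most exponential in the input length, so the procedure takes polynomial time.

Choose integers $c_j$ within a factor of two of $w_j^{1/p}$. Let $S_1$ index such a basis for the vectors $c_jB_j$. Remove these vectors, let $S_2$ index such a basis for the rest, and continue. Each layer $S_t$ has at most $D$ elements.

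If $j\in S_t$ and $s\le t$, then $c_j|f(B_j)|\le2D\max_{i\in S_s}c_i|f(B_i)|$. Take $p$th powers and sum over $s\le t$. This gives
$$w_j|f(B_j)|^p\le\frac{(8D)^p}{t}\,\Phi_\mu(f)\qquad(j\in S_t). \tag{5.1}$$

**Sampling.** For $j\in S_t$, let $\pi_j$ be the least element of $\{1,\frac12,\frac14,\dots\}$ that is at least $\min(1,\Lambda/t)$. Independently, keep atom $j$ with probability $\pi_j$ and give it weight $w_j/\pi_j$. The expected number of atoms kept is at most $2\Lambda D(1+\log M)$. So the size bound fails with probability at most $\zeta$.

Fix $f$ with $\Phi_\mu(f)=1$. Then $\Phi_\nu(f)$ is a sum of independent terms and has mean $1$. By (5.1), each nonconstant term lies in $[0,(8D)^p/\Lambda]$, so the variance is at most $(8D)^p/\Lambda$. Bernstein's inequality gives
$$\Pr\big(|\Phi_\nu(f)-1|>\beta\big)\le2\exp\Big(-\frac{\beta^2\Lambda}{3(8D)^p}\Big)\le\zeta\,(\beta/3)^{D/q}.$$

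**All $f$ at once.** The functions $n_\mu=\Phi_\mu^{q/p}$ and $n_\nu=\Phi_\nu^{q/p}$ are subadditive and homogeneous of degree $q$, and $n_\mu(f-f')$ is a metric on $E$. By comparing volumes, the sphere $\{n_\mu=1\}$ has a $\beta$-net of at most $(3/\beta)^{D/q}$ points. With probability at least $1-\zeta$, we have $|n_\nu-1|\le\beta$ on the whole net.

Suppose this holds, and let $\Sigma$ be the maximum of $n_\nu$ on the sphere. Approximating by a net point gives $|n_\nu-1|\le\beta+\beta\Sigma$ on the sphere. Thus $\Sigma\le(1+\beta)/(1-\beta)\le2$, and so $|n_\nu-1|\le3\beta$ on the sphere. Hence $|\log(\Phi_\nu/\Phi_\mu)|\le6\beta p/q=\delta$ on $E\setminus\{0\}$. ∎

**Proof of Theorem 3.** For a weighted family $\nu$ put $Y(\nu)=\sum_{k,l}F_\nu(e_k,e_l)$, where $e_1,\dots,e_d$ is the standard basis. Then $d^{-p}Z_n\le Y(\mu_0^{*n})\le d^2Z_n$. If $\varrho_p>0$, Corollary 3.2(a) and (3.2) give
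$$\Big|\frac1n\log Y(\mu_0^{*n})-\log\varrho_p\Big|=O_p\Big(\frac{d(L+\log n)}n\Big).$$
Choose $n=2^T\ge2d$, with $n=O_p((dL/\varepsilon)^2)$, so that this bound is at most $\varepsilon/8$.

Take $\delta=\varepsilon/8$ and $\zeta=1/(8T)$. Take $\Lambda$ within a constant factor of its lower bound in Lemma 5.1. Obtain $\mu_{t+1}$ by applying that lemma to $\mu_t*\mu_t$, and abort if its size bound fails. An empty family stays empty. Output $Y(\mu_T)^{1/n}$, evaluated with relative error at most $\varepsilon/8$.

With probability at least $3/4$, every round succeeds. If $\varrho_p>0$, Lemma 2.1 then shows that the output has relative error at most $\varepsilon$. If $\varrho_p=0$, all products of length $n$ vanish and the output is $0$.

It remains to bound the cost. Let $m_t$ be the number of atoms of $\mu_t$, and put $\Gamma=2\Lambda D/\zeta$. For $m_t\ge1$,
$$m_{t+1}\le\Gamma(1+2\log m_t)\le2\Gamma\sqrt{m_t}.$$
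Hence every $m_t$ is at most $\bar m=\max(N,4\Gamma^2)\le C_p(L/\varepsilon)^{O(1+p)}$. The matrices are products of length at most $n$, so their entries have $O(nL)$ bits. The weights have $O(n\log\bar m)$ bits. Exact integer arithmetic therefore gives the stated time. ∎

## 6. Lower bounds: Theorem 4

Fix a rational $p>0$. In this section "poly" denotes a polynomial of absolute degree whose coefficients may depend on $p$.

### 6.1 A generating function from the $p$-radius

**Lemma 6.1.** *Let $A_1,\dots,A_N$ be integer unitriangular matrices, either all upper or all lower triangular. Let $u,v$ be rational vectors with $\langle u,v\rangle\ne0$, and let $s\in(0,\frac1{4N}]$ be rational. Let $L$ be the bit length of these data. Put*
$$G(t)=\sum_It^{|I|+1}|\langle A_Iu,v\rangle|^p,$$
*where the sum includes the empty word. Then $G(s)$ can be computed to $b$ bits in time $\operatorname{poly}(L+b)$, given an oracle that computes*
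$$\varrho(\lambda)=\varrho_p(\lambda uv^{\mathsf T},A_1,\dots,A_N)$$
*to $\operatorname{poly}(L+b)$ bits for rational $\lambda>0$.*

*Proof.* Unitriangularity gives $\|A_I\|\le(1+|I|)^d2^{O(dL)}$. So $G(t)$ converges for $0<t<1/N$. Also $G(s)\ge s|\langle u,v\rangle|^p$. Thus $|\log G(s)|$ and $|\log G(2s)|$ are at most some $P=\operatorname{poly}(L)$.

Put $A_0=\lambda uv^{\mathsf T}$. For $j\ge1$,
$$\|A_{I_j}A_0A_{I_{j-1}}\cdots A_0A_{I_0}\|=\lambda^j\,|A_{I_j}u|\,|A_{I_0}^{\mathsf T}v|\prod_{l=1}^{j-1}|\langle A_{I_l}u,v\rangle| .$$
So for the enlarged tuple and $0<t<1/N$,
$$\sum_nt^nZ_n=C_0+C_1\sum_{j\ge0}(\lambda^pG(t))^j,\qquad0<C_0,C_1<\infty.$$
Since $Z_n\ge\varrho(\lambda)^n$, the left side converges exactly when $t\varrho(\lambda)<1$. Therefore
$$t\varrho(\lambda)<1\iff\lambda^pG(t)<1. \tag{6.1}$$

The function $x\mapsto\log G(e^x)$ is increasing and convex. Hence $|\log G(se^{\pm\epsilon})-\log G(s)|=O(P\epsilon)$ for $0<\epsilon\le\log2$.

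One oracle call with $O(\log(1/\epsilon))$ bits certifies one of the two inequalities $se^{-\epsilon}\varrho(\lambda)<1$ and $se^{\epsilon}\varrho(\lambda)\ge1$. By (6.1), this compares $\log G(s)$ with $-p\log\lambda$, up to an error $O(P\epsilon)$. Bisection on $[-P,P]$ now determines $\log G(s)$ within $O(P\epsilon)$. Take $\epsilon$ to be a small multiple of $2^{-b}/P$. ∎

### 6.2 Encoding perfect matchings

We use two known results. Counting perfect matchings is #P-hard [22]. Under #ETH, counting perfect matchings requires time $2^{\Omega(m)}$ on graphs with $m$ vertices [23]. Here #ETH is the hypothesis that counting the satisfying assignments of a 3-CNF formula requires time exponential in the number of variables.

Take a simple graph with $m=2\ell$ vertices and $N\ge1$ edges, and let $\mathcal M$ be its number of perfect matchings. Fix $k\ge1$. Split the vertices into $k$ groups of size at most $h=\lceil m/k\rceil$. Label the vertices of group $t$ by the vectors $e_t,2e_t,4e_t,\dots$ in $\mathbb Z^k$.

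Let $a_i$ be the sum of the labels of the two ends of edge $i$, and let $z$ be the sum of all the labels. For a word $I$ put $a_I=a_{i_1}+\dots+a_{i_n}$. Note that $|a_i|\le2^h$ and $|z|\le\ell2^h$.

A sum of powers of two that equals $2^j-1$ has at least $j$ terms, with equality only for the binary expansion. To see this, repeatedly merge equal terms. It follows that
$$a_I=z\ \Rightarrow\ |I|\ge\ell,\qquad\#\{I:|I|=\ell,\ a_I=z\}=\ell!\,\mathcal M. \tag{6.2}$$

### 6.3 Proof of Theorem 4(a)

Take $k=1$ and $s=1/(16N^{\ell+1})$. For rational $\theta$ with $|\theta|\le1/2$, set
$$A_i=\begin{pmatrix}1&a_i\\0&1\end{pmatrix},\qquad u=\begin{pmatrix}0\\1\end{pmatrix},\qquad v=\begin{pmatrix}1\\\theta-z\end{pmatrix}.$$
The enlarged tuple of Lemma 6.1 has exactly one negative entry. That lemma lets us compute
$$G_\theta=\sum_Is^{|I|+1}|a_I-z+\theta|^p .$$
Put $H=\sum_{I:\,a_I=z}s^{|I|+1}$. By (6.2) and the choice of $s$, we have $|s^{-\ell-1}H-\ell!\,\mathcal M|\le1/8$.

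Let $r=\lceil p\rceil+1$. Since $p$ is not an even integer, $j\mapsto|j|^p$ is not a polynomial on $\mathbb Z$. So there is an integer $j_0$, depending only on $p$, with
$$\gamma=\sum_{j=0}^r(-1)^j\binom rj|j_0+j|^p\ne0.$$
The $r$th derivative of $|x|^p$ is bounded on $|x|\ge1/2$. Every word with $a_I\ne z$ has $|a_I-z|\ge1$. Hence, for $\eta>0$ small in terms of $p$,
$$\sum_{j=0}^r(-1)^j\binom rjG_{(j_0+j)\eta}=\gamma\eta^pH+O_p(\eta^r).$$
This determines $H$ within $O_p(\eta)$. Take $\eta$ to be a small multiple of $s^{\ell+1}$ and round to the nearest integer to obtain $\ell!\,\mathcal M$. All the numbers and precisions involved have $\operatorname{poly}(m)$ bits. ∎

### 6.4 Proof of Theorem 4(b)

Section 4.5 reduces nonnegative tuples to positive tuples of the same dimension, with a polynomial increase in $L+b$. So it suffices to treat nonnegative tuples.

**The matrices.** Fix $k$, assume $m\ge k$, and let $d=k+2$. Put $C=m^24^h+1$ and $J=C(\ell+1)$. Define $A_i$ on $\mathbb R\times\mathbb R^k\times\mathbb R$ by
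$$A_i(x_0,x,x_*)=\Big(x_0,\ \ x+x_0a_i,\ \ x_*+2\langle a_i,x\rangle+\big(|a_i|^2+C-2\langle a_i,z\rangle\big)x_0\Big).$$
These are nonnegative integer unitriangular matrices. With $u=(1,0,0)$, induction gives $A_Iu=(1,a_I,\varphi(I))$, where
$$\varphi(I)=|a_I-z|^2-|z|^2+C|I| .$$
For every word, $0\le\varphi(I)\le4^h|I|^2+C|I|\le J|I|^2$.

Suppose $|I|\le\ell$. Then $|a_I-z|^2<C$, so $\varphi(I)\in\{0,\dots,J\}$. Moreover, $\varphi(I)$ equals $\varphi_0=C\ell-|z|^2$ exactly when $|I|=\ell$ and $a_I=z$.

Take $v=(1,0,\theta)$ with $\theta\ge0$ rational. Using only nonnegative tuples, Lemma 6.1 computes
$$G_\theta=\sum_Is^{|I|+1}f_{\varphi(I)}(\theta),\qquad f_x(\theta)=(1+\theta x)^p .$$

**Isolating the value $\varphi_0$.** Let $Q(x)=\sum_{r=0}^Jq_rx^r$ be the polynomial that equals $1$ at $\varphi_0$ and $0$ at the other points of $\{0,\dots,J\}$. Lagrange's formula gives $\sum_r|q_r|\le(J+1)!$.

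Since $p$ is not an integer, $(p)_r=p(p-1)\cdots(p-r+1)$ is never zero. Let $\Delta_\eta$ be the forward difference with step $\eta\in(0,1/J]$, and define
$$\Psi f=\sum_{r=0}^J\frac{q_r}{(p)_r\,\eta^r}\,\Delta_\eta^rf(0).$$
For $x\ge0$, the mean value theorem for differences gives
$$\eta^{-r}\Delta^r_\eta f_x(0)=(p)_r\,x^r(1+\xi x)^{p-r}\quad\text{for some }\xi\in[0,J\eta].$$
Also $|(1+\xi x)^{p-r}-1|\le\eta J(p+J)(1+x)^{p+1}$. Therefore
$$|\Psi f_x-Q(x)|\le\eta E(x),\qquad|Q(x)|\le E(x),$$
where $E(x)=(J+1)!\,J(p+J)(1+x)^{J+p+1}$.

Choose an integer $W\ge\sum_{n\ge0}2^{-n}E(Jn^2)$ with $\log W=O_p(J\log J)$. Put
$$s=\frac1{8W(2N)^{\ell+1}},\qquad\eta=\frac{s^{\ell+1}}{8W},$$
and apply $\Psi$ to the function $\theta\mapsto G_\theta$.

- Replacing each $\Psi f_{\varphi(I)}$ by $Q(\varphi(I))$ changes the result by at most $\eta W=s^{\ell+1}/8$.
- The words with $|I|>\ell$ then contribute at most $s(2Ns)^{\ell+1}W=s^{\ell+1}/8$ in modulus.
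- By (6.2), the words with $|I|\le\ell$ contribute exactly $s^{\ell+1}\ell!\,\mathcal M$.

Hence
$$|s^{-\ell-1}\Psi G-\ell!\,\mathcal M|\le1/4 .$$

**Running time.** The numbers $s$ and $\eta$, the coefficients of $\Psi$ and the required precision all have $\operatorname{poly}(J)$ bits. So we obtain $\mathcal M$ in time $\operatorname{poly}(J)$ from $p$-radius computations in dimension $k+2$ with $L+b\le\operatorname{poly}(J)$. Here $J=O(m^34^{m/k})$.

Suppose these computations take time $f(d)(L+b)^{g(d)}$, where $g(d)=o(d)$. Then for each fixed $k$ and all large $m$, we count perfect matchings in time
$$2^{O(m(1+g(k+2))/k)},$$
with an absolute constant in the exponent. Taking $k$ large gives time $O(2^{\epsilon m})$ for any prescribed $\epsilon>0$. By [23], this contradicts #ETH. ∎

## References

1. I. D. Morris, *Fast approximation of the $p$-radius, matrix pressure or generalised Lyapunov exponent for positive and dominated matrices*, arXiv:1905.00749.
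2. O. F. Bandtlow and J. Slipantschuk, *Lagrange approximation of transfer operators associated with holomorphic data*, arXiv:2004.03534.
3. P. Vytnova and C. Wormell, *Hausdorff dimension of the Apollonian gasket*, arXiv:2406.04922.
4. N. Alibabaei, *Lyapunov exponents for uniformly hyperbolic random matrix products*, arXiv:2604.12244.
5. V. Yu. Protasov, *The generalized joint spectral radius. A geometric approach*, Izv. Math. 61 (1997).
6. D.-X. Zhou, *The $p$-norm joint spectral radius for even integers*, Methods Appl. Anal. 5 (1998).
7. R. M. Jungers and V. Yu. Protasov, *Fast methods for computing the $p$-radius of matrices*, SIAM J. Sci. Comput. 33 (2011), 1246–1266.
8. I. D. Morris, *An inequality for the matrix pressure function and applications*, Adv. Math. 302 (2016).
9. J. Vanneste, *Estimating generalized Lyapunov exponents for products of random matrices*, Phys. Rev. E 81 (2010).
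10. M. S. Paterson, *Unsolvability in $3\times3$ matrices*, Stud. Appl. Math. 49 (1970).
11. C. Litterer and T. Lyons, *High order recombination and an application to cubature on Wiener space*, Ann. Appl. Probab. 22 (2012).
12. J.-P. Calvi and N. Levenberg, *Uniform approximation by discrete least squares polynomials*, J. Approx. Theory 152 (2008).
13. J. Bourgain, J. Lindenstrauss and V. Milman, *Approximation of zonoids by zonotopes*, Acta Math. 162 (1989).
14. M. B. Cohen and R. Peng, *$\ell_p$ row sampling by Lewis weights*, STOC 2015.
15. B. Awerbuch and R. Kleinberg, *Online linear optimization and adaptive routing*, J. Comput. System Sci. 74 (2008).
16. K. Varadarajan and X. Xiao, *A near-linear algorithm for projective clustering integer points*, SODA 2012.
17. *Total variation distance estimation through domain reduction*, arXiv:2609.18707.
18. *On deterministically computing total variation distance via zonotope compression*, arXiv:2609.24235.
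19. M. J. Colbrook and G. Stepaniants, *Numerical Linear Algebra, Explained: Twenty Problem Resolutions*, arXiv:2611.40370.
20. R. Lima and M. Rahibe, *Exact Lyapunov exponent for infinite products of random matrices*, arXiv:chao-dyn/9407013.
21. A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986, Chapters 13–14.
22. L. G. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979).
23. R. Curticapean, *Block interpolation: a framework for tight exponential-time counting complexity*, Inform. and Comput. 261 (2018).
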